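\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Murphy's law for spherical conical metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

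\begin{abstract}
Near a spherical conical metric $g$, the equation for curvature one metrics with the same conical data reduces to the critical point equation of a function on $\ker(\Delta_g-2)$. We prove that this function can have any isolated singularity. The result holds on every compact Riemann surface and for every prescribed vector of cone angles at sufficiently large $\ell^1$-distance from the integer lattice, provided the angles and the area are bounded below. The metrics we obtain have irreducible monodromy. In particular, given $m$, every such angle vector far enough from the lattice is carried by irreducible metrics for which $2$ is an eigenvalue of each multiplicity up to $m$. In the first part of the proof we realize arbitrary Taylor polynomials in the prescribed curvature problem, in a way that survives perturbation. In the second part we pass to conical metrics and reach the given angles by splitting cone points.
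\end{abstract}

\maketitle

\section{Introduction}
Fix a compact Riemann surface $\Sigma$, points $p_1,\dots,p_k\in\Sigma$ and positive numbers $\beta_1,\dots,\beta_k$. The singular uniformization problem asks for the conformal metrics of curvature one on $\Sigma$ with a cone of angle $2\pi\beta_j$ at each $p_j$. If all $\beta_j<1$, the theory is complete: existence is decided by linear inequalities~\cite{Troyanov}, the metric is unique~\cite{LT}, and it depends smoothly on the data~\cite{MW}. For larger angles there are general existence theorems~\cite{BMM,CL,MP,MP2}, but the structure of the set of solutions is known only in special cases. We refer to the survey~\cite{Ere2}, and to~\cite{CZ} for a recent example.

The local form of this question is spectral. The linearization of the curvature equation at a solution $g$ is $\Delta_g-2$, where $\Delta_g$ is the Friedrichs Laplacian. Mazzeo and Zhu~\cite{MZ2} showed that deformations are unobstructed if this operator is invertible, and they studied the obstructed case by letting the cone points split. They also showed that the set of angle vectors for which the eigenvalue $2$ occurs is unbounded. Metrics with reducible monodromy always have this eigenvalue~\cite{XZ}. In order to understand the singularities of the moduli space, Karpukhin and Zhu~\cite{KZ} asked which metrics have eigenvalue $2$, and with what multiplicity. They proved that on the sphere with at most three cone points all $2$-eigenfunctions come from the developing map. Using multivalued harmonic maps, they also constructed reducible metrics on the sphere with arbitrarily many further eigenfunctions. The angles in these examples are very special, as all but two of them are multiples of $2\pi$.

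In the present paper we show that high multiplicity requires neither special angles nor special monodromy, and that the nonlinear obstruction can be as complicated as one likes. To state this, recall that the spherical metrics $e^{2u}g$ with the same conical data as $g$ are the critical points of the Liouville functional
$$
J_g(u)=\frac12\int_\Sigma\left(|\nabla u|_g^2-e^{2u}+1+2u\right)dv_g,\qquad u\in H^1(\Sigma).
$$
The Hessian of $J_g$ at $0$ is $\Delta_g-2$.

\begin{definition}\label{def:sing}
Let $F$ be a germ of a real analytic function at $0\in\R^r$ with $F(\xi)=O(|\xi|^3)$. We say that $g$ has {\em singularity $F$} if
$$
J_g=F(\xi)+Q(v)
$$
in some smooth local coordinates $(\xi,v)\in\R^r\times\cH$ centered at $u=0$. Here $Q$ is a nondegenerate quadratic form on a Hilbert space $\cH$.
\end{definition}

In this case $r$ is the multiplicity of the eigenvalue $2$, and near $g$ the curvature equation is equivalent to $dF=0$. The {\em Milnor number} of $F$ is the dimension of $\R\{\xi\}/(\partial_1F,\dots,\partial_rF)$. It is finite exactly when the critical point is isolated over $\C$. For an angle vector $\vec\beta$ we set
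$$
A(\vec\beta)=2\pi\Big(\chi(\Sigma)+\sum_j(\beta_j-1)\Big),\qquad d(\vec\beta)=\sum_j\dist(\beta_j,\Z).
$$
The first quantity is the area of any spherical metric with these angles. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a compact Riemann surface, $\mu\in\mathbb N$ and $\delta>0$. There is a constant $C=C(\Sigma,\mu,\delta)$ with the following property. Let $\vec\beta$ be any angle vector, of any length, such that
\begin{equation}\label{e:hyp}
\min_j\beta_j\geqslant\delta,\qquad A(\vec\beta)\geqslant\delta,\qquad d(\vec\beta)\geqslant C.
\end{equation}
Then for every germ $F=O(|\xi|^3)$ of Milnor number at most $\mu$ there is an irreducible spherical conical metric on $\Sigma$ with cone angles $2\pi\vec\beta$ and singularity $F$.
\end{theorem}

The theorem is a form of Murphy's law in the sense of Vakil~\cite{Vakil}. It applies to moduli spaces whose angles are given in advance. For instance, all angles can be equal to $2\pi\beta$ for a fixed non-integer $\beta>1$, as soon as there are enough cone points. No genericity or non-bubbling condition is imposed, and the area can be small. We record two consequences.

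\begin{corollary}\label{cor:main}
Given $\Sigma$, $m\in\mathbb N$ and $\delta>0$, there is $C$ such that the following holds for every $\vec\beta$ satisfying~\eqref{e:hyp}.
\begin{itemize}
\item[(a)] For each $r=0,\dots,m$ there is an irreducible metric on $\Sigma$ with angles $2\pi\vec\beta$ such that $\dim\ker(\Delta_g-2)=r$.
\item[(b)] For a suitable position of the cone points there are at least $m$ distinct metrics with angles $2\pi\vec\beta$, none of which has eigenvalue $2$.
\end{itemize}
\end{corollary}

The last condition in~\eqref{e:hyp} cannot be replaced by a lower bound on the number of cone points, since every metric on the sphere with $d(\vec\beta)=0$ is reducible. We also stress what is not claimed. The conformal structure and the angles are prescribed, but the positions of the cone points come out of the proof. Thus the theorem describes how complicated the solution set can be, and does not decide existence for given positions. We make no attempt to estimate $C$.

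The proof does not use harmonic maps. We first allow the curvature to be an arbitrary function and realize all small Taylor polynomials of a given degree. Here we use the transversality argument of Colin de Verdi\`ere~\cite{CdV} and the device of lowering the degree of a polynomial to three by adding variables, familiar from~\cite{BCW}. Realization theorems of a similar flavor are known for parabolic equations with arbitrary nonlinearity~\cite{Polacik}. We then replace the curvature function by many small cones on a curve and one large cone, in the spirit of Hilbert's lemniscate theorem. Finally, we split cone points to reach the given angles. Splitting is a basic tool in~\cite{MP,MZ2}. What we need is that it preserves the Taylor polynomial of the obstruction up to a small error, even when it changes the area by a multiple of $4\pi$.

\subsection*{Organization of the paper}
In \S\ref{s:setup} we set up the variational problem and introduce robust families. In \S\ref{s:smooth} we construct a robust family of any given area. In \S\ref{s:one} we treat angle vectors with one large angle. The splitting of cone points is carried out in \S\ref{s:split}, and the main results are proved in \S\ref{s:proof}.

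\section{Spherical conical metrics and robust families}\label{s:setup}

\subsection{The Liouville functional}
Fix a smooth conformal metric $g_0$ on $\Sigma$ with curvature $K_0$, area $|\Sigma|$ and nonnegative Laplacian $\Delta$. We identify functions with measures using $dv_{g_0}$. Let $G_0$ be a Green function, so that $\Delta G_0(\cdot,p)=\delta_p-|\Sigma|^{-1}$. A metric $g=e^{2w}g_0$ is spherical with conical data $(\vec\beta,\frakp)$, where $\frakp=(p_1,\dots,p_k)$, if and only if
\begin{equation}\label{e:liouville}
\Delta w+K_0=e^{2w}-2\pi\sum_j(\beta_j-1)\delta_{p_j}.
\end{equation}
We allow $\beta_j=1$. The metric is {\em reducible} if it has a developing map $f$ with monodromy in $\mathrm U(1)$. In that case the maps $tf$, $t>0$, give a nonconstant curve of metrics with the same data. Hence $g$ is irreducible whenever $0$ is an isolated critical point of $J_g$.

We work with a larger class of functionals. For $V,h\in(W^{1,p}(\Sigma))^*$ with $1<p<2$, put
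$$
J_{V,h}(u)=\frac12\int|\nabla u|^2+\langle h,u\rangle-\frac12\langle V,e^{2u}\rangle,\qquad u\in H^1(\Sigma).
$$
The dual space contains length measures on smooth curves. It contains $L^q$, for a given $q>1$, if $p$ is close to $2$. By Trudinger's inequality, $u\mapsto e^{2u}$ is a holomorphic map from complexified $H^1$ to $W^{1,p}$ that is bounded on bounded sets. So convergence of $(V,h)$ implies convergence of $J_{V,h}$ with all derivatives on bounded sets.

We call $J_{e^{2\phi},h}$ a {\em conical functional} with data $(\vec\beta,\frakp)$ if $h$ is smooth and
\begin{equation}\label{e:conical}
\Delta\phi+K_0-h=-2\pi\sum_j(\beta_j-1)\delta_{p_j}.
\end{equation}
Then $e^{2\phi}\in L^q$ for some $q>1$, and $\int h=A(\vec\beta)$. A function $u$ is a critical point exactly when $w=\phi+u$ solves~\eqref{e:liouville}. In that case
$$
J_{e^{2\phi},h}(u+\cdot)-J_{e^{2\phi},h}(u)=J_g,\qquad g=e^{2w}g_0.
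$$
The class of conical functionals does not depend on the choice of $g_0$.

\subsection{Robust families}
Fix integers $r\geqslant1$ and $D\geqslant2$. Let $\cP$ be the space of polynomials on $\R^r$ of degree at most $D$ without constant term. Give it a Euclidean norm, and let $\cB$ be its closed unit ball.

Let $J$ be a smooth function on an open subset of a Hilbert space $\cH$, and let $\ell\colon\cH\to\R^r$ be bounded, linear and onto. Suppose that $u$ is a nondegenerate critical point of the restriction of $J$ to $u+\ker\ell$. For small $\xi$, the restriction of $J$ to $\{\ell(\cdot-u)=\xi\}$ has a unique critical point $u(\xi)$ near $u$. We call
$$
R(\xi)=J(u(\xi))-J(u)
$$
the {\em reduced function}, and write $j^DR\in\cP$ for its Taylor polynomial. By the Morse lemma with parameters, $J-J(u)$ is the sum of $R$ and a nondegenerate quadratic form in suitable local coordinates.

In a {\em continuous family} $(J_s)_{s\in\cB}$, the derivatives of each order are assumed to be bounded and to depend continuously on $s$, uniformly near the points under consideration.

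\begin{definition}
A continuous family $(J_s)_{s\in\cB}$ is {\em robust} if there are $\ell$, a constant $c>0$ and a continuous map $s\mapsto u_s$ such that, for all $s\in\cB$,
\begin{itemize}
\item $u_s$ is a nondegenerate critical point of $J_s$ on $u_s+\ker\ell$;
\item the reduced function satisfies $|j^DR_s-cs|<c/2$.
\end{itemize}
\end{definition}

Robustness is not affected by linear changes of variables, by multiplication by a positive constant, or by translations and additive constants depending continuously on $s$.

\begin{lemma}\label{l:robust}
Let $(J_s)$ be robust.
\begin{itemize}
\item[(a)] Every $P\in\cP$ with $|P|\leqslant c/2$ equals $j^DR_s$ for some $s\in\cB$.
\item[(b)] Let $(\tilde J_s)$ be a continuous family such that the first $D+2$ derivatives of $\tilde J_s-J_s$ are sufficiently small on balls of a fixed radius around the points $u_s$. Then $(\tilde J_s)$ is robust, with respect to $\ell$ or any map sufficiently close to it.
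\item[(c)] The same holds for perturbations of $J_s(u)+Q(v)$, where $Q$ is a nondegenerate quadratic form on another Hilbert space. The admissible size of the perturbation depends on $Q$ only through the norms of its operator and of the inverse operator.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Brouwer's theorem to the map $s\mapsto s-c^{-1}(j^DR_s-P)$, which sends $\cB$ to itself.

For (b) and (c), the contraction principle gives a nondegenerate constrained critical point $\tilde u_s$ close to $u_s$ and continuous in $s$. The constants involve only bounds for the derivatives and for the inverse of the constrained Hessian. These are uniform because $\cB$ is compact. The coefficients of $j^DR_s$ depend continuously on $\ell$, on that inverse, and on the first $D$ derivatives at the critical point. Hence the strict inequality in the definition persists.
\end{proof}

\begin{definition}\label{def:univ}
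An angle vector $\vec\beta$ is {\em universal} (for $r$ and $D$) if there is a robust family of conical functionals $J_{e^{2\phi_s},h_s}$ with data $(\vec\beta,\frakp(s))$ such that
\begin{itemize}
\item $\frakp(s)$, $h_s\in C^\infty$ and $\phi_s\in L^1$ depend continuously on $s$;
\item all points of all $\frakp(s)$ lie in one coordinate disc $\cU$;
\item $\ell$ is given by integration against smooth functions that vanish on $\cU$.
\end{itemize}
\end{definition}

The main results will follow from the next statement.

\begin{theorem}\label{thm:univ}
Given $\Sigma,r,D$ and $\delta>0$, there is $C$ such that every $\vec\beta$ satisfying~\eqref{e:hyp} is universal.
\end{theorem}

\section{Robust families of prescribed area}\label{s:smooth}

In this section there are no cone points. Our goal is the following.

\begin{proposition}\label{p:smooth}
For every $A>0$ there is a robust family $J_{V_s,h_s}$ in which $V_s>0$ and $h_s$ are smooth, depend continuously on $s$ in $C^\infty$, and $\int h_s=A$.
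\end{proposition}

\subsection{Cubic polynomials}

\begin{lemma}\label{l:cubic}
There is a robust family $(P_s)$ of cubic polynomials on a finite-dimensional space $E$ whose homogeneous cubic part does not depend on $s$. This part can be written as $\sum_{i=1}^ML_i^3$, where $(L_1,\dots,L_M)\colon E\to\R^M$ is linear and injective.
\end{lemma}

\begin{proof}
Write $s=\sum s_\alpha\xi^\alpha$. For $|\alpha|=1$ set $x_\alpha=\xi^\alpha$. For $2\leqslant|\alpha|\leqslant D$ introduce two new variables $x_\alpha,x'_\alpha$ and fix a factorization $\xi^\alpha=\xi^{\hat\alpha}\xi_{i(\alpha)}$. Put
$$
P_s=\sum_{|\alpha|=1}s_\alpha x_\alpha+\sum_{|\alpha|\geqslant2}\Big(s_\alpha x_{\hat\alpha}\xi_{i(\alpha)}+x'_\alpha\big(x_\alpha-x_{\hat\alpha}\xi_{i(\alpha)}\big)\Big),
$$
and let $\ell$ be the projection to $\xi$. On $\ker\ell$ we have $P_s=\sum x'_\alpha x_\alpha$, which is nondegenerate. Criticality in the variables $x'_\alpha$ gives $x_\alpha=\xi^\alpha$. Therefore $R_s=s$.

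Every real cubic form is a sum of cubes of linear forms. Adding terms $L^3+(-L)^3$ makes the map $(L_i)$ injective.
\end{proof}

\subsection{Matrices with large kernel}
Fix a coordinate disc $\{|z|\leqslant1\}$ in $\Sigma$. Among the smooth functions $W\geqslant0$ that vanish on this disc and satisfy $\int W=A$, choose one for which $\dim\ker(\Delta-2W)$ is smallest.

Then $\Delta-2W$ is invertible. Indeed, let $u\ne0$ lie in the kernel. If $u^2$ were constant on $\{W>0\}$, then $Wu=0$ everywhere, so $u$ would be constant and hence zero. Thus there is $\dot W\in C_0^\infty(\{W>0\})$ with $\int\dot W=0$ and $\int\dot Wu^2\ne0$. Adding a small multiple of $\dot W$ to $W$ lowers the dimension of the kernel, a contradiction.

Let $G$ be the Green function of $\Delta-2W$. On the disc,
$$
G(z,z')=-\frac1{2\pi}\log|z-z'|+G^{\rm reg}(z,z'),
$$
where $G^{\rm reg}$ is smooth and harmonic in each variable.

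\begin{lemma}\label{l:matrix}
For every $M$ there are distinct points $z_1,\dots,z_n$ in $\{|z|<1\}$ and a symmetric matrix $H$ with $H_{ij}=G(z_i,z_j)$ for $i\ne j$, such that
\begin{itemize}
\item[1)] $N=\ker H$ has dimension at least $M$;
\item[2)] the restrictions of $y_1^2,\dots,y_n^2$ to $N$ span all quadratic forms on $N$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following principle from~\cite{CdV} twice. Let $T$ be a bounded self-adjoint operator that is invertible on the orthogonal complement of its finite-dimensional kernel $N$. Let $S_1,\dots,S_a$ be bounded self-adjoint operators whose quadratic forms restrict to a basis of the quadratic forms on $N$. If $T',S_i'$ are close to $T,S_i$, then for some small $t\in\R^a$ the operator $T'+\sum t_iS'_i$ has a kernel $N'$ of the same dimension as $N$, and the $S_i'$ give a basis of the quadratic forms on $N'$. To see this, apply the inverse function theorem to the Schur complement on $N$, viewed as a function of $t$.

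Let $\cH_l$ be the space of spherical harmonics of degree $l$ on $\bS^2$, where $2l+1\geqslant M$ and $l\geqslant1$. The multiplication map $\mathrm{Sym}^2\cH_l\to C(\bS^2)$ is injective. Otherwise its kernel, being a representation of $\mathrm{SO}(3)$, would contain a nonzero vector fixed by $\mathrm{SO}(2)$. This would be a linear relation among the functions $|Y_l^j|^2$, $0\leqslant j\leqslant l$, which vanish to different orders at the pole.

On functions of mean zero, the integral operator with kernel $\mathcal K(x,x')=-\frac1{2\pi}\log|x-x'|$ is a multiple of $\Delta_{\bS^2}^{-1}$. Let $\lambda\neq0$ be its eigenvalue on $\cH_l$. The hypotheses of the principle hold on the space of mean zero functions, with $T=\mathcal K-\lambda$ and with $S_i$ the compressions of multiplications by suitable continuous functions.

Divide $\bS^2$ into $n$ cells of equal area and small diameter, and choose a point $x_i$ in each cell. Replace $\mathcal K$ by the kernel equal to $\mathcal K(x_i,x_j)$ on the product of the $i$-th and $j$-th cells for $i\ne j$, and equal to zero for $i=j$. If the $x_i$ are chosen independently and uniformly, the expected $L^2$-error tends to zero with the diameters. So the error is small for a suitable choice. Replace the multipliers by step functions as well, and apply the principle.

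The resulting operator preserves the step functions. On functions with mean zero on every cell it is close to $-\lambda$. Hence its kernel consists of step functions. We obtain a symmetric matrix with off-diagonal entries $\mathcal K(x_i,x_j)$ whose quadratic form has properties 1) and 2) on the hyperplane $\R^n_0=\{\sum y_i=0\}$.

Under stereographic projection $|x_i-x_j|=|\zeta_i-\zeta_j|e^{a_i+a_j}$ for some numbers $a_i$. The form $\sum_{i,j}(a_i+a_j)y_iy_j$ vanishes on $\R^n_0$. So there is a matrix $H^0$ with off-diagonal entries $-\frac1{2\pi}\log|\zeta_i-\zeta_j|$ that has the same two properties on $\R_0^n$.

Now put $z_i=\rho\zeta_i$ and $c_\rho=-\frac1{2\pi}\log\rho+G^{\rm reg}(0,0)$, and let $\rho\to0$. The matrix with off-diagonal entries $G(z_i,z_j)$ and diagonal entries $H^0_{ii}+c_\rho$ has the quadratic form
$$
H^0(y)+c_\rho\Big(\sum y_i\Big)^2+o(1).
$$
Substitute $y=y'+c_\rho^{-1/2}(t,0,\dots,0)$ with $y'\in\R^n_0$. The form converges to $H^0(y')+t^2$, and $y_i^2$ converges to $(y_i')^2$. A second application of the principle gives $H$.
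\end{proof}

We take $M$ from Lemma~\ref{l:cubic}, and fix $z_i$ and $H$ as in Lemma~\ref{l:matrix}.

\begin{lemma}\label{l:diag}
There are constants $\theta_i>0$ and continuous functions $b_i(s),\kappa_i(s)$ such that the family
$$
\hat P_s(y)=-\frac12y^THy+\sum_{i=1}^n\Big(b_i(s)y_i-\frac12\kappa_i(s)y_i^2-\theta_iy_i^3\Big)
$$
on $\R^n$ is robust.
\end{lemma}

\begin{proof}
After renumbering, $y_1,\dots,y_{\dim N}$ are coordinates on $N$. Embed $E$ in $N$ by setting $y_i=-L_i$ for $i\leqslant M$ and $y_i=0$ for $M<i\leqslant\dim N$. Write $N=E\oplus E_1$ and $\R^n=N\oplus E_2$.

By property 2) we can choose $\kappa'$ so that $\sum\kappa'_iy_i^2=|v_1|^2$ for $y=v+v_1\in E\oplus E_1$. We can also choose $\kappa''(s)$ and $b'(s)$, continuous in $s$, so that $-\frac12\sum\kappa_i''y_i^2$ and $\sum b_i'y_i$ restrict on $E$ to the quadratic and linear parts of $P_s$. For small $\tau>0$ put
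$$
\kappa=\tau^4\kappa'+\tau^6\kappa'',\qquad b=\tau^6b',\qquad \theta_i=\begin{cases}\tau^6,&i\leqslant M,\\ \tau^7,&i>M.\end{cases}
$$
For $v\in E$, $v_1\in E_1$ and $v_2\in E_2$ we then have
$$
\tau^{-6}\hat P_s(v+\tau v_1+\tau^3v_2)=P_s(v)-\frac12|v_1|^2-\frac12v_2^THv_2+O(\tau).
$$
Since $H$ is nondegenerate on $E_2$, Lemma~\ref{l:robust}(c) applies.
\end{proof}

\subsection{Small circles}
We now obtain $\hat P_s$ as a limit of Liouville functionals. The weight consists of the background $W$ and small masses on tiny circles around the points $z_i$. Each mass is tuned to be nearly in resonance with the capacity of its circle.

\begin{proof}[Proof of Proposition~\ref{p:smooth}]
Let $m>0$ be a small parameter and put $a_i=(12\theta_i)^{-1/2}$. Define radii $r_i$ and masses $m_i=m_i(s)$ by
$$
\frac1{2\pi}\log\frac1{r_i}+G^{\rm reg}(z_i,z_i)=H_{ii}+\frac1{2ma_i},\qquad \frac1{2m_i}=\frac1{2ma_i}-\kappa_i(s).
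$$
The radii do not depend on $s$, and $m_i=ma_i+O(m^2)$. Let $\nu_i$ be the uniform probability measure on the circle $|z-z_i|=r_i$. Set
\begin{align*}
V_s&=\sum_im_i\nu_i+\Big(1-\frac1A\sum_im_i\Big)W,\\
h_s&=V_s+\sum_i2a_im^3b_i(s)\Big(\nu_i-\frac WA\Big).
\end{align*}
Then $V_s\geqslant0$, and both measures have total mass $A$.

Let $Q(u)=\int(|\nabla u|^2-2Wu^2)$ and $G_i=(\Delta-2W)^{-1}\nu_i$. By the mean value property, the matrix $\sG=(\langle\nu_i,G_j\rangle)$ is
\begin{equation}\label{e:G}
\sG=H+\diag\Big(\frac1{2ma_i}\Big)=H_s+\diag\Big(\frac1{2m_i}\Big),
\end{equation}
where $H_s=H+\diag\kappa(s)$. In particular $\|\sG^{-1}\|=O(m)$. The space $H^1(\Sigma)$ is the $Q$-orthogonal direct sum of the span of the $G_i$ and
$$
\cH_m=\{\omega:\langle\nu_i,\omega\rangle=0\text{ for all }i\}.
$$
We have $\|G_i\|_{H^1}=O(m^{-1/2})$, and hence $|\langle\nu_i,u\rangle|=|Q(G_i,u)|\leqslant Cm^{-1/2}\|u\|_{H^1}$. So the projections onto the two summands are bounded uniformly in $m$. Since $Q$ is nondegenerate on $H^1(\Sigma)$, its restriction to $\cH_m$ has a uniformly bounded inverse.

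Write
$$
u=m^2\Big(\sum_iy_iG_i+\omega\Big),\qquad (y,\omega)\in\R^n\oplus\cH_m,
$$
and let $(y,\omega)$ range over a bounded set of the complexification. The functions $G_i$ are uniformly bounded on the support of $W$. On the $i$-th circle,
$$
u=m^2\big((\sG y)_i+\omega_i\big),\qquad (\sG y)_i=\frac{y_i}{2ma_i}+O(1),
$$
where $\omega_i$ has mean zero and differs from $\omega$ by a bounded function. The Lebedev--Milin inequality states that
$$
\log\langle\nu_i,e^{v}\rangle\leqslant\frac1{4\pi}\int_{|z-z_i|<r_i}|\nabla v|^2
$$
for real $v$ with $\langle\nu_i,v\rangle=0$. Hence $\langle\nu_i,e^{|\omega_i|}\rangle$ is bounded independently of $m$.

Now expand
$$
J_{V_s,h_s}(u)-J_{V_s,h_s}(0)=\frac12\int|\nabla u|^2-\frac12\langle V_s,e^{2u}-1-2u\rangle+\langle h_s-V_s,u\rangle.
$$
Up to $O(m^5)$, the Dirichlet integral and the background $W$ together contribute $\frac12m^4(y^T\sG y+Q(\omega))$. Up to the same error, the $i$-th circle contributes
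$$
m^4\Big(-m_i(\sG y)_i^2-\frac{y_i^3}{12a_i^2}+b_iy_i\Big).
$$
By~\eqref{e:G},
$$
\frac12y^T\sG y-\sum_im_i(\sG y)_i^2=-\frac12y^TH_sy+O(m).
$$
Therefore
$$
m^{-4}\big(J_{V_s,h_s}(u)-J_{V_s,h_s}(0)\big)=\hat P_s(y)+\frac12Q(\omega)+O(m).
$$
By Cauchy's estimates this holds with derivatives. Lemma~\ref{l:robust}(c) shows that $(J_{V_s,h_s})$ is robust for small $m$.

Fix such an $m$ and apply the heat flow to $V_s$ and $h_s$ for a short time. This preserves the total masses, makes $V_s$ strictly positive, and is a small change in $(W^{1,p})^*$. We conclude by Lemma~\ref{l:robust}(b).
\end{proof}

\section{Metrics with one large angle}\label{s:one}

In this section we approximate the family of Proposition~\ref{p:smooth} by conical functionals. The angles are fixed, and only the positions of the cone points depend on $s$.

\begin{proposition}\label{p:one}
Let $0<\delta<1/2$ and $A_1>\delta$. There is $n_0$ such that $\vec\beta=(\beta_0,\beta_1,\dots,\beta_n)$ is universal whenever
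$$
n\geqslant n_0,\qquad\beta_1,\dots,\beta_n\in[\delta,1-\delta],\qquad A(\vec\beta)\in[\delta,A_1].
$$
\end{proposition}

\begin{proof}
By compactness it suffices to consider a sequence of such vectors with $n\to\infty$ and areas $A_n\to A$, and to show that they are eventually universal. Put $c_j=1-\beta_j$ and
$$
\lambda=\beta_0-1=\sum_{j=1}^nc_j+\frac{A_n}{2\pi}-\chi(\Sigma).
$$
Then $\lambda$ is comparable to $n$. Let $V_s=e^{2\phi_s}$ and $h_s$ be given by Proposition~\ref{p:smooth}. By Lemma~\ref{l:robust}(b) we may assume that $\ell$ is given by smooth functions. Set $h_{s,n}=h_s+(A_n-A)/|\Sigma|$, and fix $1<q<q'<1/(1-\delta)$. All estimates below are uniform in $s$.

{\em Step 1: moving the curvature to a curve.}
Given $\epsilon>0$, take a thin neighborhood of an embedded arc to obtain smooth discs $\Omega\Subset\cU$ of area less than $\epsilon$ such that $\gamma=\partial\Omega$ is $\epsilon$-dense in $\Sigma$. Cutting off the functions that define $\ell$ near $\overline{\cU}$ changes $\ell$ by $O(\epsilon^{1/2})$. Solve
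$$
\Delta\psi_{s,n}=\Delta\phi_s+K_0-h_{s,n}\ \text{ on }\Sigma\setminus\gamma,\qquad\psi_{s,n}|_\gamma=0.
$$
The curve $\gamma$ is connected and $\epsilon$-dense. So it meets every circle of radius between $\epsilon$ and $2\epsilon$, and functions vanishing on it satisfy $\|\psi\|_{L^2}\leqslant C\epsilon\|\nabla\psi\|_{L^2}$. Hence $\|\psi_{s,n}\|_{H^1}=O(\epsilon)$. It follows that
$$
V'_{s,n}=e^{2(\phi_s-\psi_{s,n})}\mathbf 1_{\Sigma\setminus\Omega}
$$
tends to $V_s$ in $L^q$ as $\epsilon\to0$, uniformly in $n$. Fix $\epsilon$ so small that both changes are well within the range allowed by Lemma~\ref{l:robust}(b). From now on constants may depend on $\epsilon$.

{\em Step 2: making the curvature positive.}
Fix $p_0\in\Omega$, and let $G_\Omega\geqslant0$ be the Dirichlet Green function of $\Omega$ with pole $p_0$, extended by zero. Then $\Delta G_\Omega=\delta_{p_0}-f^0dt$, where $dt$ is arc length on $\gamma$ and $f^0>0$ is smooth. The function $\phi'=\phi_s-\psi_{s,n}-2\pi\lambda G_\Omega$ satisfies
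$$
\Delta\phi'+K_0-h_{s,n}=\varrho-2\pi\lambda\delta_{p_0},\qquad\varrho=(f_{s,n}+2\pi\lambda f^0)\,dt,
$$
where the $f_{s,n}$ are uniformly bounded and continuous in $s$. For large $n$ the density of $\varrho$ lies between $n/C$ and $Cn$. Integrating the equation shows that $\varrho(\gamma)=2\pi\sum c_j$. The functions $e^{2\phi'}$ are uniformly bounded, and $e^{2\phi'}-V'_{s,n}\to0$ in measure as $n\to\infty$.

{\em Step 3: replacing $\varrho$ by cone points.}
Starting from a fixed point, cut $\gamma$ into consecutive arcs $I_j$ with $\varrho(I_j)=2\pi c_j$. Let $p_j\in I_j$ be the barycenter of $\varrho|_{I_j}$ in the arc length parameter. The points $p_j$ depend continuously on $s$. The arcs have length at most $C/n$, and the points are $1/(Cn)$-separated. Put
$$
v_n(x)=\sum_{j=1}^n\int_{I_j}\big(G_0(x,p_j)-G_0(x,x')\big)\,d\varrho(x').
$$
Then $\phi'+v_n$ and $h_{s,n}$ satisfy~\eqref{e:conical} with angles $\vec\beta$ at $p_0,\dots,p_n$.

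If $\dist(x,p_j)\geqslant C'/n$ for a suitable constant $C'$, then Taylor's formula and the choice of $p_j$ show that the $j$-th term is $O(n^{-2}\dist(x,p_j)^{-2})$. The sum of these terms is bounded. The number of remaining terms is bounded, and each is at most $C+c_j\log^+\big(1/(n\dist(x,p_j))\big)$. Therefore $v_n\to0$ locally uniformly off $\gamma$, and
$$
v_n(x)\leqslant C+(1-\delta)\log^+\frac1{n\min_{j\geqslant1}\dist(x,p_j)}.
$$
Thus $e^{2v_n}$ is bounded in $L^{q'}$ and tends to $1$ in measure. Consequently $e^{2(\phi'+v_n)}-V'_{s,n}\to0$ in $L^q$. By Lemma~\ref{l:robust}(b), the conical functionals just constructed form a robust family for large $n$. Their cone points lie in $\cU$, which is a coordinate disc by the uniformization theorem.
\end{proof}

\section{Splitting cone points}\label{s:split}

In this section we show that universality survives two kinds of splitting. We work in the coordinate $z$ of the disc $\cU$ from Definition~\ref{def:univ}, and assume that $g_0=|dz|^2$ near the cone points. The first kind of splitting preserves the area.

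\begin{lemma}\label{l:split}
Let $\beta_1,\dots,\beta_a>0$ and $\sigma-1=\sum_{j=1}^a(\beta_j-1)>-1$. If $(\sigma,\vec\beta')$ is universal, then so is $(\beta_1,\dots,\beta_a,\vec\beta')$.
\end{lemma}

\begin{proof}
Let $p=p(s)$ be the cone point of angle $2\pi\sigma$. For small $t>0$ keep $h_s$, and replace $\phi_s$ by
$$
\phi^t_s=\phi_s+2\pi(\sigma-1)G_0(\cdot,p)-2\pi\sum_{j=1}^a(\beta_j-1)G_0(\cdot,p+jt).
$$
Choose $q>1$ such that $q(\beta-1)>-1$ for $\beta=\sigma$ and for all the other angles involved. By scaling, the integral of $e^{2q\phi_s^t}$ over $|z-p|<2at$ is $O(t^{2+2q(\sigma-1)})$. Outside this disc $e^{2\phi_s^t}\leqslant Ce^{2\phi_s}$. Hence $e^{2\phi_s^t}\to e^{2\phi_s}$ in $L^q$, uniformly in $s$, and Lemma~\ref{l:robust}(b) applies.
\end{proof}

The second kind increases the area by $4\pi l$. Geometrically, $l$ round bubbles form near the two new cone points.

\begin{proposition}\label{p:bubble}
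Let $\beta_1\geqslant\beta_2>0$ with $\beta_2\notin\Z$, and let $l\geqslant1$ be an integer. Suppose that
$$
\sigma=\beta_1+\beta_2-1-2l
$$
is positive and not an integer. If $(\sigma,\vec\beta')$ is universal, then so is $(\beta_1,\beta_2,\vec\beta')$.
\end{proposition}

\subsection{The local model}
The model is a metric on the sphere with three cone points, obtained from the hypergeometric equation as in~\cite{Eremenko,UY}. We write
$$
M_0=e^{2\varphi_0}|dZ|^2=\frac{4\sigma^2|Z|^{2\sigma-2}}{(1+|Z|^{2\sigma})^2}|dZ|^2
$$
for the football of angle $2\pi\sigma$.

\begin{lemma}\label{l:model}
For small $a\in\C\setminus\{0\}$ there are spherical metrics $M_a=e^{2\varphi_a}|dZ|^2$ on $\C$, depending smoothly on $a$, whose only cone points are $0$ and $a$, with angles $2\pi\beta_2$ and $2\pi\beta_1$. As $a\to0$, the function $\varphi_a-\varphi_0$ tends to zero with all derivatives in $(Z,\log a)$, locally uniformly in $Z\ne0$.
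\end{lemma}

\begin{proof}
For real $\varsigma$ near $\sigma$ put $e_\pm=(\beta_1+\beta_2-1\pm\varsigma)/2$, and consider the equation
$$
y''+\Big(\frac{1-\beta_2}\zeta+\frac{1-\beta_1}{\zeta-1}\Big)y'+\frac{e_+e_-}{\zeta(\zeta-1)}\,y=0.
$$
Its exponents are $0,\beta_2$ at $\zeta=0$ and $0,\beta_1$ at $\zeta=1$. A basis of solutions at infinity is
$$
y_\pm=(-\zeta)^{e_\pm}\,{}_2F_1(-e_\pm,\beta_2-e_\pm;1\mp\varsigma;1/\zeta).
$$
Let $Y_1=1+O(\zeta)$ and $Y_2=(-\zeta)^{\beta_2}(1+O(\zeta))$ be the Frobenius solutions at $0$. By the connection formula~\cite[15.8.2]{DLMF}, on the negative real axis $y_\pm=\alpha_\pm Y_1+\alpha'_\pm Y_2$, where
$$
\alpha_\pm=\frac{\Gamma(1\mp\varsigma)\Gamma(\beta_2)}{\Gamma(\beta_2-e_\pm)\Gamma(1+e_\mp)},\qquad
\alpha'_\pm=\frac{\Gamma(1\mp\varsigma)\Gamma(-\beta_2)}{\Gamma(-e_\pm)\Gamma(\beta_1-e_\pm)}.
$$
These coefficients are real and analytic in $\varsigma$ near $\sigma$. At $\varsigma=\sigma$ we have $e_-=l$, $e_+>0$, $\beta_2-l\notin\Z$ and $\beta_1-l>0$. So $\alpha_-\ne0$ there, and $\alpha'_-$ has a simple zero. Hence the equation
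\begin{equation}\label{e:unitary}
\alpha_-\alpha'_-+\epsilon\,\alpha_+\alpha'_+=0
\end{equation}
defines an analytic function $\varsigma(\epsilon)$ with $\varsigma(0)=\sigma$.

Let $\epsilon>0$ be small, take $\varsigma=\varsigma(\epsilon)$, and put $\Theta=|y_-|^2+\epsilon|y_+|^2$. The function $\Theta$ is invariant under continuation around $\infty$. By~\eqref{e:unitary} it contains no term $\operatorname{Re}(Y_1\overline{Y_2})$, so it is also invariant under continuation around $0$. Thus $\Theta$ is single-valued. In particular the monodromy is unitary, and there is no logarithmic solution at $1$ even if $\beta_1\in\Z$.

Near $\zeta_0=0$ and $\zeta_0=1$, with the corresponding exponent $\beta$, we therefore have
\begin{equation}\label{e:Theta}
\Theta=\Theta_1+|\zeta-\zeta_0|^{2\beta}\Theta_2,
\end{equation}
where $\Theta_1>0$ and $\Theta_2$ are smooth in $(\zeta,\epsilon)$. The Wronskian of $y_\pm$ is a constant multiple of $\zeta^{\beta_2-1}(\zeta-1)^{\beta_1-1}$. So $f=\sqrt\epsilon\,y_+/y_-$ is the developing map of the spherical metric
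$$
T_\epsilon=\mathrm{const}\cdot|\zeta|^{2\beta_2-2}|\zeta-1|^{2\beta_1-2}\,\Theta^{-2}|d\zeta|^2,
$$
which has the required angles at $0$ and $1$.

Given a small $a$, define $\epsilon$ by $\log|a|=\log\epsilon/(2\varsigma(\epsilon))$. As $a\to0$, this function $\epsilon$ tends to zero together with all its derivatives in $\log|a|$. Let $M_a$ be the pull-back of $T_\epsilon$ by $\zeta=Z/a$. Away from a small neighborhood of $0$, its developing map is, up to a rotation, $Z^{\varsigma(\epsilon)}$ times an analytic function of $(\epsilon,a/Z)$ that equals $1$ when $a/Z=0$. This gives the convergence.
\end{proof}

\subsection{Inserting the model}
The metrics $M_a$ do not converge in $L^q$ near $0$, so we cannot argue as in Lemma~\ref{l:split}. Instead we solve the equation exactly in a small disc and compare the Dirichlet-to-Neumann maps.

\begin{proof}[Proof of Proposition~\ref{p:bubble}]
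Let $J_s=J_{e^{2\phi_s},h_s}$ be the given robust family, with base points $u_s$. Translate the coordinate so that the cone point of angle $2\pi\sigma$ is at $z=0$. Since $dJ_s(u_s)$ is a linear combination of the components of $\ell$, the metric $g_s=e^{2(\phi_s+u_s)}g_0$ is a spherical conical metric in $\cU$.

As $\sigma\notin\Z$, near $0$ we have $g_s=\psi_s^*M_0$ for a unique local coordinate $\psi_s$ with $\psi_s(0)=0$ and $\psi_s'(0)>0$, see~\cite[Lemma 3.2]{CWWX}. This coordinate is found from the Schwarzian derivative by the Frobenius method, so it depends continuously on $s$. Choose a disc $U=\{|z|<\rho\}$ so small that, for every $s$, the closure of $U$ lies in $\cU$ and contains no other cone point, and $\psi_s$ is univalent near $\overline U$ with $|\psi_s|<1$. All estimates below are uniform in $s$.

{\em Step 1: solutions in $U$.}
Let $\mathcal Y$ be the space of holomorphic functions $\eta\in H^1(U)$ with $\eta(0)\in\R$. The map $\eta\mapsto\operatorname{Re}\eta|_{\partial U}$ is an isomorphism from $\mathcal Y$ to $H^{1/2}(\partial U)$. Put $\psi(z)=\int_0^ze^\eta$. Then $\psi\in W^{1,p}(U)$ for every $p<\infty$, and $\psi'|_{\partial U}\in L^2$. Both depend analytically on $\eta$.

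Let $\eta$ be close to $\eta_s=\log\psi_s'$. By Rouch\'e's theorem, $\psi$ takes each small value exactly once in $U$. For small $t\geqslant0$ define
$$
w(t,\eta)=\operatorname{Re}\eta+\varphi_{\psi(t)}\circ\psi,
$$
so that $e^{2w(t,\eta)}|dz|^2=\psi^*M_{\psi(t)}$. For $t>0$ this is a spherical metric on $U$ whose cone points are $0$ and $t$, with angles $2\pi\beta_2$ and $2\pi\beta_1$. Consider its Cauchy data
$$
\mathcal D_t(\eta)=w(t,\eta)|_{\partial U}\in H^{1/2},\qquad\mathcal N_t(\eta)=\partial_nw(t,\eta)\in H^{-1/2},
$$
where $n$ is the outer normal of $U$. The derivatives of
$$
\log\psi(t)=\log t+\log\int_0^1e^{\eta(\tau t)}d\tau
$$
in $\eta$ are bounded uniformly in $t$. By Lemma~\ref{l:model}, $\mathcal D_t\to\mathcal D_0$ and $\mathcal N_t\to\mathcal N_0$ with all derivatives on a fixed ball around $\eta_s$.

We claim that $d\mathcal D_0(\eta_s)$ is invertible. It is the sum of the isomorphism $\dot\eta\mapsto\operatorname{Re}\dot\eta$ and a compact operator, so it suffices to prove injectivity. Write the variation of $\psi$ near $0$ as $\dot\psi=\sum_{j\geqslant0}b_j\psi_s^{j+1}$, where $b_0=\dot\eta(0)$ is real. The variation of $w(0,\eta)$ is
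$$
v=\sum_{j\geqslant0}\operatorname{Re}(b_j\psi_s^j)\,(j+\sigma v_0),\qquad v_0=\frac{1-|\psi_s|^{2\sigma}}{1+|\psi_s|^{2\sigma}}.
$$
Both $v$ and $v_0$ solve $\Delta_{g_s}v=2v$ in $U$, and $v_0>0$ on $\overline U$. So the Dirichlet problem for this equation is nondegenerate. If $v|_{\partial U}=0$, then $v=0$, and all $b_j$ vanish. This proves the claim.

It follows that for small $t$ the maps $\Lambda_t=\mathcal N_t\circ\mathcal D_t^{-1}$ are defined on a fixed ball around $\mathcal D_0(\eta_s)$, and
\begin{equation}\label{e:DN}
\Lambda_t\to\Lambda_0\quad\text{with all derivatives.}
\end{equation}

{\em Step 2: the exterior problem.}
For $t>0$ put $h^t_s=h_s+4\pi l/|\Sigma|$ and
$$
\phi_s^t=\phi_s+2\pi\big((\sigma-\beta_2)G_0(\cdot,0)-(\beta_1-1)G_0(\cdot,t)\big).
$$
These define a conical functional $J_s^t$ with angles $(\beta_1,\beta_2,\vec\beta')$. For $t=0$ we keep $\phi_s$, $h_s$ and $J_s$.

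For fixed $t$, the function $w(t,\eta)-\phi^t_s$ depends smoothly on $\eta$ as an element of $H^1(U)$. For $t>0$ this follows from~\eqref{e:Theta}, because $\psi/\psi(t)$ sends $0$ and $t$ to $0$ and $1$ for every $\eta$. For $t=0$ it follows from the formula for $M_0$.

Let $u\in H^1(\Sigma\setminus\overline U)$ be such that $w=\phi_s^t+u$ is close to $\phi_s+u_s$ there. Extend $w$ to $U$ by $w(t,\mathcal D_t^{-1}(w|_{\partial U}))$. The extended function $u$ is a critical point of $J_s^t$ in the directions of $H_0^1(U)$. Denote the value of $J^t_s$ on it by $\hat J_s^t(u)$. Integration by parts in $U$ gives
$$
d\hat J^t_s(u)v=\int_{\Sigma\setminus U}\big(\nabla u\cdot\nabla v+h_s^tv-e^{2w}v\big)+\big\langle\Lambda_t(w)-\partial_n\phi_s^t,v\big\rangle.
$$
Outside $U$ the difference $\phi_s^t-\phi_s$ is smooth, and its Laplacian is $h_s^t-h_s$. Translate $u$ by this difference, so that $w=\phi_s+u$ for all $t$. Then
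$$
d\hat J_s^t-d\hat J^0_s=\langle\Lambda_t(w)-\Lambda_0(w),\,\cdot\,\rangle.
$$

The disc $U$ moves with $s$. We identify its complements with one fixed surface by a continuous family of diffeomorphisms that are translations near $U$ and equal the identity outside $\cU$. This does not change $\ell$.

Eliminating nondegenerate variables does not change the reduced function, and $H_0^1(U)\subset\ker\ell$. Since the Dirichlet problem for $t=0$ is nondegenerate, the family $(\hat J^0_s)$ is robust. By~\eqref{e:DN} and Lemma~\ref{l:robust}(b), the family $(\hat J_s^t)$ is robust for small $t>0$.

{\em Step 3: nondegeneracy in $U$.}
Fix such a $t$. Let $\tilde u_s$ be the extension of the base point of $\hat J_s^t$, and let $\tilde g_s$ be the corresponding metric. Then $\tilde u_s$ is a critical point of $J_s^t$ on $\tilde u_s+\ker\ell$. In particular $\tilde g_s$ is smooth near $\partial U$. It remains to check that the Hessian of $J_s^t$ at $\tilde u_s$ is nondegenerate on $H_0^1(U)$.

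Suppose that $v_*\in H^1_0(U)$ solves $\Delta_{\tilde g_s}v_*=2v_*$. The derivatives of $w(t,\eta)$ in $\eta$ are $H^1$-solutions of the same equation. Since $d\mathcal D_t$ is onto, they have arbitrary boundary values. Green's formula then gives $\partial_nv_*=0$, and $v_*=0$ by unique continuation.

Thus $(J_s^t)$ has the same reduced functions as $(\hat J_s^t)$, and it is robust.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

We call $\beta_j-1$ the {\em charge} of the $j$-th cone point. By Lemma~\ref{l:split} and Proposition~\ref{p:bubble}, an angle vector is universal if it can be transformed into a universal one by the following moves.
\begin{itemize}
\item[(I)] Replace several charges by their sum, provided it exceeds $-1$. The area is unchanged.
\item[(II)] Take $\beta_1\geqslant\beta_2$ with $\beta_2\notin\Z$. Replace their two charges by the sum minus $2l$, where $l\geqslant1$, provided the result exceeds $-1$ and is not an integer. The area decreases by $4\pi l$.
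\end{itemize}

\begin{example}
Suppose that all cone angles are $3\pi$. Move (I) turns $(\frac32,\frac32,\frac32)$ into $(2,\frac32)$, and move (II) with $l=1$ turns this into $(\frac12)$. So three points of angle $3\pi$ can play the role of one point of angle $\pi$ in Proposition~\ref{p:one}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
We may assume that $\delta\leqslant1/6$. Call $\beta_j$ {\em small} if it lies in $[\delta,1-\delta]$. Let $n_0$ be given by Proposition~\ref{p:one} with $A_1=\delta+4\pi$. Increase it so that $n_0\delta\geqslant4$, and put $n=n_0+2$. We first transform $\vec\beta$ into a vector with at least $n$ small entries and area at least $\delta$.

{\em Case 1: the negative charges have sum at most $-n$.}
The entries in $[\delta,5/6]$ are already small. Use (I) to collect the charges in $(-1/6,0)$ into groups with sums in $[-1/3,-1/6]$, leaving a remainder of absolute value less than $1/6$. Each small entry accounts for less than one unit of negative charge. So there are at least $n$ of them.

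{\em Case 2: the negative charges have sum greater than $-n$.}
Then the distances to $\Z$ of the positive non-integer charges add up to at least $C-n$. Represent each of these charges modulo $2$ by a number $\bar a\in(-1,1)$. Divide them into four classes according to the sign of $\bar a$ and to whether $|\bar a|\leqslant2/3$. In one class the distances to $\Z$ add up to at least $(C-n)/4$, which we may assume exceeds $3n+1$.

If $|\bar a|\leqslant2/3$ in this class, add its elements one at a time. Otherwise add them two at a time. In either case the partial sums move around $\R/2\Z$ in a fixed direction. Each step has length at most $2/3$, and at least the total distance to $\Z$ of the elements just added. So the partial sums cannot jump over the arc $[-5/6,-1/6]$. Allowing one extra turn if necessary, we find a group of at least two elements whose sum lies in this arc and whose total distance to $\Z$ is at most $3$. Repeating this gives $n$ disjoint groups.

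In each group, merge all elements except the smallest by (I). Then apply (II) to obtain a charge in $[-5/6,-1/6]$. This produces $n$ small entries. The unused positive charges have sum at least $C-4n$, and the negative charges now have sum greater than $-2n$. So the new area is at least $2\pi(\chi(\Sigma)+C-6n)$, which exceeds $\delta$ if $C$ is large.

{\em Conclusion.}
In both cases, keep $n$ small entries and merge all the others into one entry $\beta_0$ by (I). This is allowed. Indeed, if a vector has positive area, and all its entries but one are small, with at least $n_0$ small entries, then the remaining charge exceeds $n_0\delta-2>0$.

If the area is at most $A_1$, Proposition~\ref{p:one} applies. Otherwise pick two small entries $\beta'$ and $\beta''$. If $\beta_0+\beta'\in\Z$, merge $\beta''$ into $\beta_0$ by (I). After this $\beta_0+\beta'\notin\Z$ and $\beta_0>1>\beta'$. Apply (II) to $\beta_0$ and $\beta'$, with $l$ chosen so that the new area lies in $[\delta,\delta+4\pi)$. The resulting charge is positive by the observation above, and at least $n_0$ small entries remain. The resulting vector is universal by Proposition~\ref{p:one}.
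\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:univ} with $r=\mu$ and $D=\mu+1$. Let $F=O(|\xi|^3)$ be a germ in $r'$ variables with Milnor number at most $\mu$. The functions $1,\xi_1,\dots,\xi_{r'}$ are linearly independent in its Milnor algebra, so $r'<\mu$. Put
$$
\tilde F=F+\xi_{r'+1}^2+\dots+\xi_\mu^2.
$$
This germ has the same Milnor number as $F$. By Tougeron's theorem~\cite[\S6]{AGV}, every germ with the same Taylor polynomial of degree $\mu+1$ is obtained from $\tilde F$ by a change of variables.

After a linear rescaling of $\xi$ we have $|j^D\tilde F|\leqslant c/2$. By Lemma~\ref{l:robust}(a) there is $s$ with $j^DR_s=j^D\tilde F$. Since $dR_s(0)=0$, the point $u_s$ is a critical point of the conical functional $J_s$. It defines a spherical conical metric $g$ on $\Sigma$ with angles $2\pi\vec\beta$.

In suitable coordinates $J_g$ is the sum of $R_s$ and a nondegenerate quadratic form, and $R_s$ is equivalent to $\tilde F$. Hence $g$ has singularity $F$. The critical point of $F$ is isolated, so $g$ is irreducible.
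\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), apply Theorem~\ref{thm:main} to $F=\xi_1^3+\dots+\xi_r^3$, which has Milnor number $2^r$.

For (b), apply Theorem~\ref{thm:univ} with $r=1$ and $D=m+1$. Choose $P\in\cP$ with $m$ nondegenerate real critical points and with sufficiently small coefficients. For small $\epsilon>0$, Lemma~\ref{l:robust}(a) gives $s=s(\epsilon)$ with $j^DR_s(\xi)=\epsilon^DP(\xi/\epsilon)$. The functions $R_s$ are defined on a common interval and have uniformly bounded derivatives. So $\epsilon^{-D}R_s(\epsilon\xi)\to P(\xi)$ in $C^2_{\rm loc}$. For small $\epsilon$ the function $R_s$ therefore has $m$ nondegenerate critical points. They give $m$ nondegenerate critical points of the same conical functional $J_s$.
\end{proof}

\begin{remark}
Finiteness of the Milnor number is used only to pass from a Taylor polynomial to the germ. Theorem~\ref{thm:univ} realizes the Taylor polynomial of any germ, to any prescribed order and up to a rescaling of the variables. It does not produce non-isolated singularities, and so it is consistent with the finiteness conjecture stated in~\cite[Conjecture 1]{Ere2}.
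\end{remark}

\end{document}
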